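\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{teo}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{claim}{Claim}

\newcommand{\UU}{\mathbb U}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\RM}{RM}

\begin{document}

\title{PAC substructures and definable multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
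\keywords{Model theory, PAC substructures, Definable multiplicity, Generic automorphisms}
\subjclass{03C45}

\begin{abstract}
A substructure $P$ of a model of a stable theory is pseudo-algebraically closed (PAC) if every stationary type over $P$ is finitely satisfiable in $P$. We prove that the PAC substructures of an uncountably categorical theory form an elementary class exactly when the theory has the definable multiplicity property. For strongly minimal theories, this is equivalent to the existence of a generic automorphism. In Morley rank $2$, neither of the two axiomatisability properties implies the other.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a complete stable theory which eliminates quantifiers and imaginaries. A subset $P$ of a model is \emph{pseudo-algebraically closed}, or \emph{PAC}, if every stationary type over $P$ is finitely satisfiable in $P$. For algebraically closed fields, these are the perfect PAC fields, and they form an elementary class. We say that \emph{PAC is elementary in $T$} if the same holds for $T$.

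Hrushovski \cite{Hr02} introduced PAC substructures of strongly minimal sets. He axiomatised them assuming the \emph{definable multiplicity property} (DMP), which says that Morley rank and degree are locally constant in definable families. Pillay and Polkowska \cite{PP06} extended the notion to stable theories, raised the matter of its axiomatisability and related it to generic automorphisms. The definition above is the variant due to Hoffmann \cite{Ho19}. Axiomatisability has since served as a hypothesis in the general theory, for example in \cite{Po07, Sc26}. It has been verified for differentially closed fields, separably closed fields and further theories \cite{PP06, Af14, HK23}. These results give sufficient conditions. To our knowledge, it has remained open which theories have the property, even among strongly minimal ones, and whether it can fail in a theory without the finite cover property.

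The parallel problem for automorphisms is better understood. One says that \emph{$TA$ exists} if the theory of models of $T$ with an automorphism has a model companion \cite{CP98}. Kudaibergenov observed that this excludes the finite cover property (see \cite{BS01}). For strongly minimal $T$, Kikyo and Pillay \cite{KP00} conjectured that $TA$ exists only if $T$ has the DMP, and Hasson and Hrushovski \cite{HH07} proved it.

We establish the counterparts of both results for PAC substructures, and we determine how the two axiomatisability properties are related.

\begin{teo}\textup{(}Corollaries \ref{C:nfcp} and \ref{C:sm}, Theorem \ref{T:dmp}, Propositions \ref{P:T1} and \ref{P:T2}\textup{)}
\begin{enumerate}[(1)]
\item If PAC is elementary in a stable theory, then the theory does not have the finite cover property.
\item PAC is elementary in an uncountably categorical theory if and only if the theory has the DMP.
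\item For strongly minimal $T$, PAC is elementary if and only if $TA$ exists. In particular, there are strongly minimal theories in which PAC is not elementary.
\item Both implications in \textup{(3)} fail for $\omega$-stable theories of Morley rank $2$.
\end{enumerate}
\end{teo}

The difficulty in (2) is the following. A set may split at special values of its parameters into components which are all defined over these parameters, and then it still has points in every PAC substructure. We therefore twist the set by a generic torsor, so that its components become conjugate. Twisting is classical for fields, where it appears as the field crossing argument \cite{FJ23} and as the twisting lemma of D\`ebes \cite{De99}. The generic torsor is Emmy Noether's, obtained by permuting independent elements.

In Section \ref{S:solid} we translate axiomatisability into a condition which can be tested at each type. Section \ref{S:twist} contains the twisting argument for arbitrary stable theories. It is applied to uncountably categorical theories in Section \ref{S:dmp}. The two examples of rank $2$ occupy Section \ref{S:ex}.

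\section{Solid formulae and axiomatisability}\label{S:solid}

Fix a complete stable theory $T=T^{\mathrm{eq}}$ with infinite models. After Morleyisation, it eliminates quantifiers in a relational language $\LL$, so every subset of a model is a substructure (some of whose sorts may be empty). We work in a monster model $\UU$. Parameter sets and models are small, and a \emph{global} type is a type over $\UU$. Our reference for stability theory is \cite{Pi96}.

\begin{definition}
Let $c$ be a tuple in $A$. The formula $\phi(x,c)$ is \emph{solid over $A$} if it belongs to a stationary type over $A$, or equivalently, to a global type which is invariant under $\Aut(\UU/A)$.
\end{definition}

A formula which is solid over $A$ remains so over every larger set. Since an $A$-invariant global type is definable over $A$, the formula is also solid over a subset of $A$ of size at most $|T|$. A set $P$ is PAC if and only if every formula which is solid over $P$ has a solution in $P$.

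The following construction is standard (cf.\ \cite{PP06, Ho19}).

\begin{lemma}\label{L:hull}
Every set $A$ is contained in a PAC set $P$ such that each formula over $A$ with a solution in $P$ is solid over $A$.
\end{lemma}

\begin{proof}
Build a continuous chain $(P_\alpha)_{\alpha<|T|^+}$ with $P_0=A$. To obtain $P_{\alpha+1}$, run through the $P_\alpha$-invariant global types and realise each of them over the set constructed so far. The union $P$ realises every stationary type over each of its subsets of size at most $|T|$, so it is PAC.

If $\tp(b/A)$ and $\tp(b'/Ab)$ are stationary, then so is $\tp(bb'/A)$. By induction, every tuple in $P$ has a stationary type over $A$.
\end{proof}

\begin{definition}\label{D:open}
We say that \emph{solidity is open} in $T$ if, whenever $\phi(x,c)$ is solid over $A$, there are a finite tuple $d$ in $A$ and a formula $\theta(y,z)$ in $\tp(c,d)$ such that
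\[
\models\theta(c',d')\quad\Longrightarrow\quad \phi(x,c')\text{ is solid over }c'd'. \tag{$*$}
\]
\end{definition}

\begin{prop}\label{P:open}
The following conditions are equivalent.
\begin{enumerate}[(a)]
\item PAC is elementary in $T$: there is a set $\Sigma$ of $\LL$-sentences such that a substructure of a model of $T$ is PAC exactly when it satisfies $\Sigma$.
\item Ultraproducts of PAC substructures are PAC.
\item Solidity is open in $T$.
\end{enumerate}
\end{prop}

\begin{proof}
{\L}o\'s's theorem gives (a)$\Rightarrow$(b). For (c)$\Rightarrow$(a), let $\Sigma$ consist of the sentences
\[ \forall y\,\forall z\,\bigl(\theta(y,z)\to\exists x\,\phi(x,y)\bigr), \]
where $(\phi,\theta)$ ranges over the pairs of quantifier-free formulae satisfying $(*)$. Every PAC set satisfies $\Sigma$, and the converse is immediate from (c).

For (b)$\Rightarrow$(c), suppose that Definition \ref{D:open} fails for $\phi(x,c)$ and $A$. Let $a$ enumerate $A$. Consider the formulae $\theta$ in $\tp(a)$ whose variables include those corresponding to $c$. Each of them has a realisation $a_\theta$, with corresponding subtuple $c_\theta$, such that $\phi(x,c_\theta)$ is not solid over $a_\theta$. By Lemma \ref{L:hull}, some PAC set $P_\theta$ contains $a_\theta$ but no solution of $\phi(x,c_\theta)$.

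Choose an ultrafilter which contains, for each $\theta_0$, the set of those $\theta$ which imply $\theta_0$ and involve all its variables. The ultraproduct of the $P_\theta$ contains a realisation $a^*$ of $\tp(a)$, but no solution of the corresponding formula $\phi(x,c^*)$. This formula is solid over $a^*$, so the ultraproduct is not PAC.
\end{proof}

\begin{remark}
In \cite{PP06}, the basic objects are the $|T|^+$-PAC sets, which realise all stationary types over their subsets of size at most $|T|$. Axiomatisability then means that some axioms hold for all $|T|^+$-PAC sets, and that their $|T|^+$-saturated models are $|T|^+$-PAC. This is again equivalent to (c). Indeed, under (c) the above set $\Sigma$ is as required. Conversely, the sets $P_\theta$ provided by Lemma \ref{L:hull} are $|T|^+$-PAC, whereas no elementary extension of their ultraproduct is. Our results therefore hold with either definition.
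\end{remark}

\section{Twisting by a generic torsor}\label{S:twist}

Let $G$ be a finite group. A \emph{family of $G$-sets} is a $\emptyset$-definable family of sets $X_c$, with $c$ ranging over a $\emptyset$-definable set $S$, together with actions of $G$ on the $X_c$ which are uniformly definable over $c$.

\begin{notation}
The image of a type $p$ under a definable map $j$ is denoted by $j_*p$. A type $p$ in $X_c$ is \emph{$G$-invariant} if $g_*p=p$ for all $g$ in $G$.
\end{notation}

The existence of a $G$-invariant global type makes no reference to a set of parameters over which the type is defined. It can nevertheless be detected by PAC substructures.

\begin{theorem}\label{T:twist}
Assume that PAC is elementary in $T$, and consider a family of $G$-sets. If $X_c$ contains a $G$-invariant global type, then so does $X_{c'}$ for every $c'$ satisfying a suitable formula in $\tp(c)$.
\end{theorem}

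\begin{proof}
Fix a non-algebraic global type $q_0$ which is definable over $\acl(\emptyset)$. Let $q(v)$ be the global type of a tuple $(t_h)_{h\in G}$ of independent realisations of $q_0$. It is definable over $\acl(\emptyset)$ and, by stability, invariant under permutations of the variables.

The group $G$ acts freely on the tuples $t=(t_h)_{h\in G}$ with distinct entries, by $(g\cdot t)_h=t_{g^{-1}h}$. Let $e(t)$ be the code of the orbit of $t$. For $y$ in $S$ and $x$ in $X_y$, let $[y,x,t]$ be the code of the set $\{(y,g\cdot x,g\cdot t)\mid g\in G\}$. The \emph{twists}
\[ Y_{y,w}=\bigl\{[y,x,t]\ \big|\ x\in X_y\text{ and }e(t)=w\bigr\} \]
form a $\emptyset$-definable family. For fixed $y$ and $t$, the map
\[ j_t:X_y\to Y_{y,e(t)},\qquad x\mapsto[y,x,t] \]
is a bijection, and
\[ j_{g\cdot t}=j_t\circ g^{-1}. \tag{$\dagger$} \]

Let now $p$ be a $G$-invariant global type in $X_c$. Choose a model $M$ containing $c$ over which $p$ is definable, and a realisation $t$ of $q|M$. Set $e=e(t)$.

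\begin{claim}
The formula $x\in Y_{c,e}$ is solid over $Me$.
\end{claim}

Indeed, an automorphism $\sigma$ over $Me$ fixes $p$ and maps $t$ to some $g\cdot t$. By $(\dagger)$,
\[ \sigma\bigl((j_t)_*p\bigr)=(j_{g\cdot t})_*p=(j_t)_*(g^{-1})_*p=(j_t)_*p. \]
So $(j_t)_*p$ is invariant over $Me$, which proves the claim.

\medskip
By Proposition \ref{P:open}, there are a tuple $d$ in $M$ and a formula $\theta$ in $\tp(c,e,d)$ such that $x\in Y_{c',e'}$ is solid over $c'e'd'$ whenever $\theta(c',e',d')$ holds. The set
\[ Z=\bigl\{(c',d')\ \big|\ c'\in S\text{ and }\theta(c',e(v),d')\in q(v)\bigr\} \]
contains $(c,d)$ and is definable over $\acl(\emptyset)$.

\begin{claim}
If $(c',d')$ lies in $Z$, then $X_{c'}$ contains a $G$-invariant global type.
\end{claim}

Choose a model $M'$ containing $c'd'$ and a realisation $t'$ of $q|M'$. Set $e'=e(t')$. By the choice of $\theta$, the set $Y_{c',e'}$ contains a global type $r$ which is invariant over $M'e'$. Let $p'=(j_{t'}^{-1})_*r$.

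Given $g$ in $G$, the tuples $t'$ and $g\cdot t'$ have the same type over $M'$, so some $\sigma$ in $\Aut(\UU/M')$ maps the first to the second. It fixes $e'$, and hence $r$. By $(\dagger)$,
\[ \sigma(p')=(j_{g\cdot t'}^{-1})_*r=g_*p'. \]
Now $\sigma(p')$ and $p'$ have the same restriction to $M'$. Thus $p'|M'$ is $G$-invariant. As $G$ acts by $M'$-definable bijections, the unique non-forking global extension of $p'|M'$ is $G$-invariant too. This proves the claim.

\medskip
The projection of $Z$ to $S$ has finitely many conjugates. Their union is $\emptyset$-definable and contains $c$. It is as required, since the conclusion of Claim 2 is preserved by automorphisms.
\end{proof}

The case of the group of order $2$ already gives the first part of the Main Theorem. Recall that a stable theory does not have the finite cover property if and only if $T^{\mathrm{eq}}$ eliminates $\exists^\infty$ \cite[Theorem II.4.4]{Sh90}.

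\begin{cor}\label{C:nfcp}
If PAC is elementary in $T$, then $T$ does not have the finite cover property.
\end{cor}

\begin{proof}
Otherwise, there are finite sets $\phi(\UU,c_n)$ whose sizes tend to infinity. Let $c$ realise a non-principal ultralimit of the types $\tp(c_n)$, so $\phi(x,c)$ belongs to a non-algebraic global type $p$. Let $X_y$ be the set of pairs of distinct solutions of $\phi(x,y)$, on which $\Z/2\Z$ acts by exchanging the entries.

The type of two independent realisations of $p$ is invariant under this action. By Theorem \ref{T:twist}, some $X_{c_n}$ contains an invariant type as well. But every global type in a finite set is realised, and the action has no fixed point.
\end{proof}

\section{Uncountably categorical theories}\label{S:dmp}

In this section, the theory $T$ is countable and uncountably categorical. We use the following classical properties of $T=T^{\mathrm{eq}}$.

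\begin{fact}\label{F:cat}\textup{(}\cite{BL71, Ba73}, see also \cite{Pi96}\textup{)}
\begin{itemize}
\item Morley rank is finite, definable in families and additive, that is,
\[ \RM(ab/A)=\RM(a/Ab)+\RM(b/A). \]
\item There is a strongly minimal set $D_m$ whose parameter $m$ has an isolated type.
\item Every non-algebraic global type $p$ is non-orthogonal to $D_m$. Thus there are a model $M$ containing $m$ over which $p$ is definable, a realisation $a$ of $p|M$ and an element $b$ of $D_m$ in $\acl(Ma)\setminus M$.
\end{itemize}
\end{fact}

\begin{definition}
A formula $\phi(x,c)$ is \emph{good} if there is some $\theta(y)$ in $\tp(c)$ such that $\phi(x,c')$ has the same Morley rank and degree as $\phi(x,c)$ for every realisation $c'$ of $\theta$. The theory has the \emph{DMP} \cite{Hr92} if all formulae are good.

A stationary type of rank $n$ is \emph{good} if its non-forking global extension contains a good formula of rank $n$ and degree $1$.
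\end{definition}

\begin{lemma}\label{L:good}
Let $M$ be a model.
\begin{enumerate}[(a)]
\item Every formula of rank $n$ and degree $1$ in a good type of rank $n$ is good. If all stationary types are good, then $T$ has the DMP.
\item If $\tp(a/M)$ is good, with $b\in\dcl(Ma)$ and $a\in\acl(Mb)$, then $\tp(b/M)$ is good.
\item If $\tp(e/M)$ is good and $\tp(a/Me)$ is stationary and good, then $\tp(ea/M)$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $\phi(x,c)$ be the given formula. Let $\psi(x,d)$ be a good formula of rank $n$ and degree $1$ in the global type, with witness $\theta(z)$. Then
\[ \exists z\,\Bigl(\theta(z)\land\RM\bigl(\phi(x,y)\mathbin{\triangle}\psi(x,z)\bigr)<n\Bigr) \]
is a witness for $\phi(x,c)$. An arbitrary consistent formula can be partitioned into finitely many formulae $\psi_i(x,d)$ of the same rank and of degree $1$. If these have witnesses $\theta_i(z)$, it suffices to say that such a partition exists for some $z$ satisfying all the $\theta_i$.

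For (b), choose $\phi(x,c)$ in $\tp(a/M)$ of minimal rank and degree $1$, together with a $c$-definable function on it which maps $a$ to $b$ and has fibres of size at most $k$, for some $k$. By (a), all of these properties of the set and of the fibres persist for $c'$ satisfying some formula in $\tp(c)$. The image of a set of degree $1$ under such a function has the same rank and degree $1$, so the image of $\phi(x,c)$ is good.

For (c), choose $\psi(w,c)$ in $\tp(e/M)$ and $\phi(x,e,c)$ in $\tp(a/Me)$, both of degree $1$ and of minimal ranks $k$ and $l$. By (a), they have witnesses $\theta_1(y)$ and $\theta_2(w,y)$. Suppose that $c'$ satisfies $\theta_1$ and that $\psi(w,c')\land\theta_2(w,c')$ has rank $k$. This is a definable condition which holds for $c$. The set defined by
\[ \psi(w,c')\land\theta_2(w,c')\land\phi(x,w,c') \]
is then fibred over a set of rank $k$ and degree $1$, with all fibres of rank $l$ and degree $1$. By additivity, it has rank $k+l$, and a type of this rank is generic both in the base and in the fibre. There is only one such global type, so the degree is $1$.
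\end{proof}

Theorem \ref{T:twist} does not control the rank of the invariant type which it produces. For free actions on sets of rank $1$ there is only one possibility, so we treat this case first.

\begin{prop}\label{P:curves}
If PAC is elementary in $T$, then every stationary type of Morley rank $1$ is good.
\end{prop}

\begin{proof}
Choose $M$, $a$ and $b$ as in Fact \ref{F:cat} for the non-forking global extension of the given type. By additivity, $a$ is algebraic over $Mb$. Let $a=a_1,\dots,a_k$ be its conjugates over $Mb$, and let $G$ be the group of permutations of the indices induced by $\Aut(\UU/Mb)$. Set $\tilde a=(b,a_1,\dots,a_k)$ and let $G$ act on such tuples by permuting the last $k$ entries. The conjugates of $\tilde a$ over $Mb$ form exactly one $G$-orbit. In particular, $\tp(\tilde a/M)$ and its non-forking global extension are $G$-invariant.

Let $\rho(b,x,c)$ isolate $\tp(a_1,\dots,a_k/Mb)$, where $c$ is a tuple in $M$ containing $m$. Given any $c'$, with corresponding subtuple $m'$, let $X_{c'}$ be the set of pairs $(b',x)$ such that
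\begin{itemize}
\item $b'$ lies in $D_{m'}$ and $\rho(b',x,c')$ holds;
\item the set $\rho(b',\UU,c')$ is a single $G$-orbit of tuples with distinct entries.
\end{itemize}
This is a family of free $G$-sets, and each non-empty fibre of the projection $X_{c'}\to D_{m'}$ is an orbit. The tuple $\tilde a$ lies in $X_c$. By Theorem \ref{T:twist} and Fact \ref{F:cat}, there is a formula $\theta$ in $\tp(c)$ such that, for all realisations $c'$ of $\theta$, the set $X_{c'}$ is infinite and contains a $G$-invariant global type, and $\tp(m')=\tp(m)$.

We show that every such $X_{c'}$ is strongly minimal. If $G$ is trivial, then $X_{c'}$ embeds into the strongly minimal set $D_{m'}$. Otherwise, let $r$ be a $G$-invariant global type in $X_{c'}$. Since the action is free, $r$ is not algebraic. Let $r'$ be any non-algebraic global type in $X_{c'}$. Both types project onto the generic type of $D_{m'}$, so in an elementary extension of $\UU$ they have realisations in the same fibre. Hence $r'=g_*r=r$ for some $g$ in $G$, as required.

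It follows that $\tp(\tilde a/M)$ is good. So is $\tp(a/M)$, by Lemma \ref{L:good}(b).
\end{proof}

\begin{theorem}\label{T:dmp}
PAC is elementary in the uncountably categorical theory $T$ if and only if $T$ has the DMP.
\end{theorem}

\begin{proof}
The implication from right to left is Hrushovski's argument \cite{Hr02}. Let $\phi(x,c)$ belong to a stationary type over $A$. This type contains a formula $\psi(x,d)$ of degree $1$ which implies $\phi(x,c)$. By the DMP, some formula in $\tp(c,d)$ guarantees that $\psi(x,d')$ has degree $1$ and implies $\phi(x,c')$. The generic type of $\psi(x,d')$ is invariant over $d'$, so solidity is open.

Assume now that PAC is elementary. By Lemma \ref{L:good}(a), it suffices to show that every global type $p$ is good. We argue by induction on $n=\RM(p)$. The case $n=0$ is trivial, and the case $n=1$ is Proposition \ref{P:curves}.

Let $n\ge2$ and choose $M$, $a$ and $b$ as in Fact \ref{F:cat}. By $\omega$-stability, there is a finite tuple $e$ in $\acl(Mb)$, containing $b$, such that $\tp(a/Me)$ is stationary. Note that $e$ is algebraic over $Ma$. By additivity,
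\[ \RM(e/M)=1\quad\text{and}\quad\RM(a/Me)=n-1. \]
Both types are good by induction. Lemma \ref{L:good}(c) shows that $\tp(ea/M)$ is good, and then $\tp(a/M)$ is good by Lemma \ref{L:good}(b).
\end{proof}

For strongly minimal theories, we can combine this with known results.

\begin{fact}
If $T$ is strongly minimal, then $TA$ exists if and only if $T$ has the DMP \cite{HH07}. There is a strongly minimal theory without the DMP \cite{Hr92}.
\end{fact}

\begin{cor}\label{C:sm}
For a countable strongly minimal theory $T$, PAC is elementary if and only if $TA$ exists. There is a strongly minimal theory in which some ultraproduct of PAC substructures is not PAC.\qed
\end{cor}

\section{Two theories of Morley rank two}\label{S:ex}

Both examples have two sorts $C$ and $X$, a surjection $\pi:X\to C$ with infinite fibres, and distinct constants $c_n$ in $C$, for $n$ in $\N$. The fibres over the constants will split, whereas all other fibres are strongly minimal. We present the theories in languages in which they are model complete. The existence of $TA$ is not affected by adding imaginaries and Morleyising, and statements about PAC refer to this expansion.

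\subsection*{A generic automorphism without axioms for PAC}

Let $\Omega$ be a set consisting of three disjoint pairs. Let $\Gamma$ be the group of permutations which preserve each pair and act non-trivially on an even number of them. Every element of $\Gamma$ fixes a point, but no point is fixed by all of $\Gamma$. We name all $\Gamma$-invariant relations on $\Omega$, so that $\Aut(\Omega)=\Gamma$.

The theory $T_1$ has $\Omega$ as a third sort. For each $n$, it has the graph of a map
\[ \chi_n:\pi^{-1}(c_n)\to\Omega \]
all of whose six fibres are infinite. Call a subset of a model \emph{closed} if it contains $\Omega$ and the constants and is closed under $\pi$. The isomorphisms between countable closed subsets of two $\aleph_1$-saturated models form a back-and-forth system. Hence $T_1$ is complete, model complete and $\omega$-stable. The sort $C$ is strongly minimal and $X$ has Morley rank $2$. Moreover, every element of $\Gamma$ extends to an automorphism of $\UU$.

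\begin{prop}\label{P:T1}
The theory $T_1A$ exists, but PAC is not elementary in $T_1$.
\end{prop}

\begin{proof}
If $c$ in $C$ is not a constant, then $\pi(x)=c$ is strongly minimal, and thus solid over $\{c\}$. Every formula in $\tp(c)$ is satisfied by some $c_n$. A global type containing $\pi(x)=c_n$ determines the value $\chi_n(x)$. If the type were invariant over $c_n$, this value would be fixed by $\Gamma$. So $\pi(x)=c_n$ is not solid over $c_n$, and solidity is not open.

Consider now the following axiom schemes for a model of $T_1$ with an automorphism $\sigma$, where $k,l\ge1$.
\begin{enumerate}[(i)]
\item There are infinitely many $l$-cycles of $\sigma$ in $C$.
\item If the orbit of $c\in C$ has length $k$, then $\sigma^k$ has infinitely many $l$-cycles in $\pi^{-1}(c)$.
\item If the orbit of $\omega\in\Omega$ has length $k$, then $\sigma^k$ has infinitely many $l$-cycles in each $\chi_n^{-1}(\omega)$.
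\end{enumerate}
Every model with an automorphism extends to a model of these axioms. Indeed, we can adjoin new cycles freely in order to obtain (i), (iii), and (ii) for all $c$ which are not constants. For $c=c_n$, condition (ii) follows from (iii), applied to a fixed point of $\sigma$ in $\Omega$.

It remains to see that the axioms are model complete. We check that the isomorphisms between countable closed subsets which are stable under $\sigma^{\pm1}$ form a back-and-forth system between $\aleph_1$-saturated models. By saturation, each set mentioned in (i)--(iii) contains uncountably many cycles of every length, including infinite ones. A new element of $C$ can therefore be matched with a new element whose orbit has the same length. Consider a new element $x$ of $X$ such that $c=\pi(x)$ is already in the domain. If the orbit of $c$ is infinite, any new element of the corresponding fibre will do. If it is finite and $c$ is not a constant, use (ii) to match the length of the orbit of $x$. If $c=c_n$, use (iii) to match both this length and $\chi_n(x)$. In each case the map extends to the whole orbit.
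\end{proof}

\subsection*{Axioms for PAC without a generic automorphism}

The theory $T_2$ has, besides $\pi$ and the constants, a permutation $f$ of $X$ and its inverse, as well as predicates $R_n\subset\pi^{-1}(c_n)$. It states that $f$ preserves every fibre and has no finite orbit, and that
\[ R_n(x)\leftrightarrow\neg R_n(f(x))\qquad\text{whenever }\pi(x)=c_n. \]
A back-and-forth argument, adding one element of $C$ or one $f$-orbit at a time, shows that $T_2$ is complete and eliminates quantifiers. It is $\omega$-stable and $X$ has Morley rank $2$. The real elements which are algebraic over a real tuple $a$ are those of the substructure $\langle a\rangle$ generated by $a$. The fibres over the constants have degree $2$, so the DMP fails.

We first record weak elimination of imaginaries, with the usual proof.

\begin{lemma}\label{L:wei}
Let $b$ be an imaginary of $T_2$. There is a finite set of real elements, closed under $\pi$ and invariant over $b$, over whose elements $b$ is definable.
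\end{lemma}

\begin{proof}
Write $b=h(a)$, with $a$ real and $h$ definable over $\emptyset$. Let $B\subset\langle a\rangle$ be the set of real elements of $\acl(b)$. By Neumann's lemma and compactness, there is a conjugate $a'$ of $a$ over $Bb$ with $\langle a\rangle\cap\langle a'\rangle=B$. Note that $h(a')=h(a)$.

Given a conjugate $a_1$ of $a$ over $B$, choose a further one $a_2$ with $\langle a_2\rangle\cap\langle a,a_1\rangle=B$. All function and relation symbols are unary, so both $(a,a_2)$ and $(a_1,a_2)$ have the same quantifier-free type as $(a,a')$. Hence $h(a_1)=h(a_2)=h(a)$. Thus $b$ is definable over a finite subset of $B$. Close this subset under $\pi$ and under conjugation over $b$.
\end{proof}

\begin{prop}\label{P:T2}
PAC is elementary in $T_2$, but $T_2A$ does not exist.
\end{prop}

\begin{proof}
Suppose that $T_2A$ exists. An automorphism $\sigma$ preserves $R_n$, so the equation $\sigma(x)=f(x)$ has no solution in the fibre of $c_n$. By compactness, some model of $T_2A$ has a fixed point $c$ in $C$ which is not a constant and whose fibre contains no solution. Adjoin a new $f$-orbit to this fibre and let $\sigma$ act on it as $f$. This shows that the model is not existentially closed, a contradiction.

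We now show that solidity is open. Let $\phi(x,c)$ belong to a global type $p$ which is invariant over $A$. By $\omega$-stability, $p$ is invariant over a finite tuple $d$ in $A$ containing $c$. Realise $p$ by $b$ in a larger monster model. Let $a=(a_1,\dots,a_k)$ enumerate the set given by Lemma \ref{L:wei}, and write $b=h(a)$ with $h$ definable over $\emptyset$. Call an index $i$ \emph{old} if $a_i$ lies in $\UU$, and \emph{new} otherwise. Let $u=(u_j)$ be the subtuple of $a$ given by the old indices.

Every element of $\Aut(\UU/d)$ extends to an automorphism fixing $b$. Such an extension maps $a$ to $g\cdot a=(a_{g(1)},\dots,a_{g(k)})$ for some permutation $g$. Let $H$ be the set of all permutations arising in this way. Each $g$ in $H$ preserves the set of old indices, the tuple $g\cdot a$ has the same type as $a$, and $h(g\cdot a)=h(a)$. The tuples $g\cdot u$ are exactly the conjugates of $u$ over $d$, so they are the solutions of some formula $\rho(v,d)$.

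Consider a tuple $u'$ in $\UU$, of the same sorts as $u$, such that $u'_j=c_n$ whenever $u_j=c_n$. By quantifier elimination, the following conditions determine a global type $q_{u'}(x_1,\dots,x_k)$.
\begin{itemize}
\item For old $j$, we have $x_j=u'_j$. For new $i$, the $x_i$ are distinct and lie outside $\UU$.
\item For new $i$, we have $\pi(x_i)=x_j$ whenever $\pi(a_i)=a_j$. For new $i$ and $j$, and $l$ in $\Z$, we have $f^l(x_i)=x_j$ exactly when $f^l(a_i)=a_j$.
\item If $i$ is new and $\pi(a_i)=c_n$, then $R_n(x_i)$ holds exactly when $R_n(a_i)$ does.
\item Suppose that $i$ is new and that $\pi(a_i)=u_j$ is not a constant, while $u'_j=c_n$. If $a_i$ is the first entry of $a$ in its $f$-orbit, for the order given by $f$, then $R_n(x_i)$ holds.
\end{itemize}
Note that $q_u=\tp(a/\UU)$. The permutations in $H$ preserve all the information on $a$ used in this definition, so
\[ g_*q_{u'}=q_{g\cdot u'}\qquad\text{for all }g\in H. \tag{$\ddagger$} \]

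Write $d=h'(w)$ with $w$ a real tuple in $\UU$ and $h'$ definable over $\emptyset$. Regarding $c$ as a function of $w$, the formula
\[ \phi(h(\bar x),c)\land\bigwedge_{g\in H}h(g\cdot\bar x)=h(\bar x) \]
is uniformly equivalent to a quantifier-free formula $\xi(\bar x,w)$, which belongs to $q_u$. In $\xi$, replace each term $\pi(f^l(x_i))$ with $i$ new by the corresponding $x_j$. An atomic subformula which still contains a new variable then has the same truth value in $q_{u'}$ as in $q_u$, whatever the value of $w$, as long as $u'_j\neq c_n$ whenever $u_j\ne c_n$ and $R_n$ occurs in $\xi$. The remaining atomic subformulae only concern $u$ and $w$. Hence some formula $\theta_0$ in $\tp(u,w)$ guarantees that $q_{u'}$ is defined and contains $\xi(\bar x,w')$.

Let $\theta(d')$ state that there are $u'$ and $w'$ satisfying $\theta_0$ such that $h'(w')=d'$ and such that the solutions of $\rho(v,d')$ are exactly the tuples $g\cdot u'$ with $g$ in $H$. This formula belongs to $\tp(d)$. Given such $d'$, $u'$ and $w'$, let $c'$ be the subtuple of $d'$ corresponding to $c$. The type $h_*q_{u'}$ contains $\phi(x,c')$. An automorphism $\sigma$ over $d'$ maps $u'$ to $g\cdot u'$ for some $g$ in $H$. Using $(\ddagger)$ and the equation $h(g\cdot\bar x)=h(\bar x)$ in $q_{u'}$, we obtain
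\[ \sigma(h_*q_{u'})=h_*q_{g\cdot u'}=h_*g_*q_{u'}=h_*q_{u'}. \]
So $\phi(x,c')$ is solid over $d'$. By Proposition \ref{P:open}, PAC is elementary in $T_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Af14} B. Afshordel, \emph{Generic automorphisms with prescribed fixed fields}, J. Symb. Log. \textbf{79} (2014).

\bibitem{Ba73} J. T. Baldwin, \emph{$\alpha_T$ is finite for $\aleph_1$-categorical $T$}, Trans. Amer. Math. Soc. \textbf{181} (1973).

\bibitem{BL71} J. T. Baldwin and A. H. Lachlan, \emph{On strongly minimal sets}, J. Symb. Log. \textbf{36} (1971).

\bibitem{BS01} J. T. Baldwin and S. Shelah, \emph{Model companions of $T_\sigma$ for stable $T$}, arXiv:math/0105136.

\bibitem{CP98} Z. Chatzidakis and A. Pillay, \emph{Generic structures and simple theories}, Ann. Pure Appl. Logic \textbf{95} (1998).

\bibitem{De99} P. D\`ebes, \emph{Galois covers with prescribed fibers: the Beckmann--Black problem}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{28} (1999).

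\bibitem{FJ23} M. D. Fried and M. Jarden, \emph{Field Arithmetic}, 4th edition, Springer, 2023.

\bibitem{HH07} A. Hasson and E. Hrushovski, \emph{DMP in strongly minimal sets}, J. Symb. Log. \textbf{72} (2007).

\bibitem{Ho19} D. M. Hoffmann, \emph{Model theoretic dynamics in Galois fashion}, Ann. Pure Appl. Logic \textbf{170} (2019).

\bibitem{HK23} D. M. Hoffmann and P. Kowalski, \emph{PAC structures as invariants of finite group actions}, J. Symb. Log., doi:10.1017/jsl.2023.76.

\bibitem{Hr92} E. Hrushovski, \emph{Strongly minimal expansions of algebraically closed fields}, Israel J. Math. \textbf{79} (1992).

\bibitem{Hr02} E. Hrushovski, \emph{Pseudo-finite fields and related structures}, in: Model Theory and Applications, Quad. Mat. \textbf{11}, 2002.

\bibitem{KP00} H. Kikyo and A. Pillay, \emph{The definable multiplicity property and generic automorphisms}, Ann. Pure Appl. Logic \textbf{106} (2000).

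\bibitem{Pi96} A. Pillay, \emph{Geometric Stability Theory}, Oxford University Press, 1996.

\bibitem{PP06} A. Pillay and D. Polkowska, \emph{On PAC and bounded substructures of a stable structure}, J. Symb. Log. \textbf{71} (2006), 460--472.

\bibitem{Po07} N. M. Polkowska, \emph{On simplicity of bounded pseudoalgebraically closed structures}, J. Math. Log. \textbf{7} (2007).

\bibitem{Sc26} B. Schilling, \emph{Transfer of generalized amalgamation in simple theories}, arXiv:2603.01871.

\bibitem{Sh90} S. Shelah, \emph{Classification Theory}, 2nd edition, North-Holland, 1990.

\end{thebibliography}

\end{document}
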